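\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMath­Operator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\title{Multiplicities and boundedness of spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nikulin, log terminal del Pezzo surfaces whose points have bounded multiplicity form a bounded family. We prove the corresponding statement in every dimension for spherical, and in particular toric, Fano varieties whose class group has bounded rank. No hypothesis on log discrepancies is made. More precisely, we show that the Cartier index of the canonical divisor grows at most exponentially with the multiplicity, and that this order of growth is optimal. We also prove a version for pairs.
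\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The ground field is algebraically closed of characteristic zero. A \emph{Fano variety} is a klt projective variety $X$ with $-K_X$ ample. The \emph{multiplicity} of a point is the Hilbert--Samuel multiplicity of its local ring.\\

{\textbf{\sffamily{Fano varieties of bounded multiplicity.}}}
Singular Fano varieties of a given dimension $d\ge 2$ are unbounded, so a boundedness theorem has to restrict the singularities. Three restrictions have been considered.

The first is a bound on the Cartier index of $K_X$. It implies boundedness by Hacon, M$^{\rm c}$Kernan and Xu \cite{HMX}. The second is a positive lower bound on log discrepancies. This is the Borisov--Alexeev--Borisov conjecture. It was established for toric varieties by A. and L. Borisov \cite{BB} (see also \cite{Hensley}), for spherical varieties by Alexeev and Brion \cite{AB}, and in general by Birkar \cite{Birkar}.

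The third is a bound on multiplicities. Nikulin \cite{Nikulin} showed that it implies boundedness when $d=2$; see also the account in \cite{Borisov}. Whether this remains true for $d\ge 3$ is an open problem. We have not found an answer in the literature even for weighted projective spaces.

We solve the problem for spherical varieties of bounded class group rank. Recall that a normal variety is \emph{spherical} if a connected reductive group acts on it so that a Borel subgroup has a dense orbit. Toric varieties, horospherical varieties, and normal equivariant compactifications of reductive groups and of symmetric spaces are examples.

\begin{thm}\label{t-finite}
Fix natural numbers $d,r,\mu$. Up to isomorphism, there are only finitely many varieties $X$ such that
\begin{itemize}
\item $X$ is a spherical Fano variety of dimension $d$,
\item $\Cl(X)$ has rank at most $r$, and
\item every point of $X$ has multiplicity at most $\mu$.
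\end{itemize}
\end{thm}

If $X$ is $\Q$-factorial, then the rank of $\Cl(X)$ is the Picard number. The theorem falls short of the general problem in two respects. We do not treat non-spherical varieties, and we do not know how to remove the bound $r$, which Nikulin does not need.

The theorem cannot be reduced to \cite{Birkar} by a local argument, because the multiplicity of a klt singularity does not control its log discrepancies.

\begin{exa}\label{e-local}
For $k\ge 2$, consider the toric surface singularity of the cone spanned by $(k,1)$ and $(1,k)$. The lattice points of the dual cone are generated by
$$
(k,-1),\quad (1,0),\quad (0,1),\quad (-1,k).
$$
So the embedding dimension is $4$ and the multiplicity is $3$. But the divisor given by the vector $(1,1)$ has log discrepancy $\frac{2}{k+1}$.
\end{exa}

\medskip
{\textbf{\sffamily{The Cartier index.}}}
Theorem \ref{t-finite} is a consequence of the following estimate.

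\begin{thm}\label{t-index}
For all natural numbers $d,r$ there is a constant $C$ with the following property. If $X$ is as in Theorem \ref{t-finite}, then the Cartier index of $K_X$ is at most $\exp(C\mu)$.
\end{thm}

The same proof gives:

\begin{cor}\label{c-wps}
If all points of a well-formed weighted projective space $\PP(a_0,\dots,a_d)$ have multiplicity at most $\mu$, then $a_i\le \exp(C\mu)$ for every $i$, where $C$ depends only on $d$.
\end{cor}

The exponential in Theorem \ref{t-index} cannot be avoided.

\begin{exa}\label{e-fibonacci}
Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers. For odd $i\ge 3$ put $S_i=\PP(1,f_{2i-1},f_{2i})$. Its two singular points are the cyclic quotient singularities with continued fractions
$$
f_{2i}/f_{2i-1}=[2,3,\dots,3,2],\qquad f_{2i-1}/f_{2i-2}=[2,3,\dots,3],
$$
where $3$ occurs $i-2$ times in each. A chain $[b_1,\dots,b_l]$ has multiplicity $2+\sum(b_j-2)$, so both points have multiplicity $i$. On the other hand
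$$
f_if_{2i-1}-f_{i-1}f_{2i}=f_i .
$$
Hence there is a toric divisor over the first point with log discrepancy $2f_i/f_{2i}$. The Cartier index of $K_{S_i}$ is therefore at least $f_{2i}/2f_i$, which is exponential in $i$. For $d\ge 3$ the varieties $S_i\times \PP^{d-2}$ behave in the same way.
\end{exa}

\medskip
{\textbf{\sffamily{Pairs.}}}
In the presence of a boundary, it is enough to control log discrepancies in codimension one.

\begin{thm}\label{t-pairs}
For all natural numbers $d,r$ there is a constant $C$ with the following property. Let $\mu\ge 1$ and $\epsilon\in(0,1]$, and suppose that
\begin{itemize}
\item $X$ is a projective spherical $G$-variety of dimension $d$,
\item $\Cl(X)$ has rank at most $r$,
\item every point of $X$ has multiplicity at most $\mu$,
\item $\Delta$ is a $G$-stable $\Q$-divisor with coefficients in $[0,1-\epsilon]$, and
\item $-(K_X+\Delta)$ is ample.
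\end{itemize}
Then $(X,\Delta)$ is $\epsilon'$-lc for $\epsilon'=\epsilon^C\exp(-C\mu)$. In particular, for fixed $d,r,\mu,\epsilon$, the varieties $X$ belong to a bounded family.
\end{thm}

\medskip
{\textbf{\sffamily{Sketch of the proofs.}}}
Suppose that $X$ is toric and $\Delta=0$. Let $Q$ be the polytope of $-K_X$. A lattice vector $u$ defines a valuation. Its centre corresponds to the face of $Q$ on which $u$ is minimal, and its log discrepancy is $-\min_Qu$.

Every valuation with a given centre takes values $\ge 1$ on the ideal of that centre. So the multiplicity along the centre bounds the volume of the \emph{union} of the regions $\{u\le 1\}$ in the tangent cone of $Q$. In Example \ref{e-fibonacci} each of these regions has bounded volume, and only the union is large.

Now suppose that a reasonably large facet of $Q$ passes very close to the origin. Erect a pyramid of height $s$ on this facet, and let $u$ be a lattice vector with respect to which the pyramid is thinnest. Then $u$ is a good Diophantine approximation of the normal direction of the facet. Its log discrepancy is small, so its centre has codimension at least two. The minimality of $u$ forces the region $\{u\le 1\}$ to have volume bounded from below. For widely separated values of $s$ we find disjoint pieces of these regions. Thus each scale adds a definite amount to the multiplicity of some centre, and there are only boundedly many centres.

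The pyramids give enough scales only if $Q$ is not too elongated with respect to the lattice. So we apply the argument to the projection of $Q$ along its long directions. It shows that the origin lies deep inside this projection. The flatness theorem then bounds the next direction of $Q$, and we continue by induction.

For spherical varieties the volume is replaced by an integral coming from Weyl's dimension formula, and one has to check that the vectors $u$ are valuations. The results of \cite{AB} and \cite{Birkar} are used only at the very end, to pass from log discrepancies to finiteness and boundedness.

\section{\bf Preliminaries}

\subsection{Conventions}
For singularities of pairs we follow \cite{KM}, except that $a(E,X,\Delta)$ denotes the log discrepancy. A pair is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$.

The numbers $d$ and $r$ are fixed throughout. A \emph{constant} is a positive number depending only on them. We write $f\ll g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. All lattices have rank at most $d$.

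\subsection{Widths}
Let $M$ and $N$ be dual lattices of rank $n$. Volumes in $M_\R$ are normalised by $M$. The \emph{width} of $u\in N_\R$ on a compact set $K\subset M_\R$ is
$$
w_K(u)=\max_K u-\min_K u.
$$
If $K$ is a convex body, then $w_K$ is a norm. We denote the successive minima of $N$ for this norm by $\lambda_1(K)\le\dots\le\lambda_n(K)$.

\begin{lem}\label{l-convex}
Let $K\subset M_\R$ be a convex body.
\begin{enumerate}
\item We have $\vol K\asymp\prod\lambda_i(K)$. Moreover, for $u_1,\dots,u_n\in N$,
$$
|\det(u_1,\dots,u_n)|\ll \prod w_K(u_i)\big/\prod\lambda_i(K).
$$
\item Let $0\ne u\in N_\R$, and let $I$ be an interval of length $\theta w_K(u)$. Then $\vol(K\cap u^{-1}I)\le n\theta\vol K$.
\item If the origin is the only lattice point in the interior of $K$, then $\lambda_1(K)\ll 1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Minkowski's second theorem \cite{Cassels}, the unit ball of $w_K$ has volume $\asymp 1/\prod\lambda_i(K)$. Comparing $K$ with its John ellipsoid shows that this volume is also $\asymp 1/\vol K$. The ball contains the vectors $\pm u_i/w_K(u_i)$, which gives the last assertion.

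(2) Let $S$ be a slice $K\cap\{u=\text{const}\}$ of maximal area. Then $K$ contains two cones over $S$, on opposite sides, whose heights add up to $w_K(u)$. So $\vol K\ge \frac1n w_K(u)\,{\rm area}(S)$, while $K\cap u^{-1}I$ has volume at most $\theta w_K(u)\,{\rm area}(S)$.

(3) The interior of $K$ misses a coset of $2M$, so Khinchin's flatness theorem applies (see \cite{KL}).
\end{proof}

\subsection{Spherical varieties}\label{ss-spherical}
We list the facts that we need. General references are \cite{Knop} and \cite{Timashev}. A reader interested only in toric varieties may take $G=B$ to be a torus. Then there are no roots and no colours, and $\cV=N_\Q$.

Let $X$ be a projective spherical $G$-variety of dimension $d$, and let $B\subset G$ be a Borel subgroup. We may assume that $G$ acts faithfully. Then $G$ has rank at most $d$, so its root system belongs to a finite list.

Let $M$ be the lattice of weights of the $B$-semi-invariant rational functions on $X$. Such a function $f_m$ is determined by its weight $m$ up to a scalar. Put $N=\Hom(M,\Z)$. Each $B$-stable prime divisor $D$ defines $v_D\in N$ by $v_D(m)=\ord_Df_m$. Those $D$ which are not $G$-stable are the \emph{colours}.

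(1) The class group is the quotient of the free group on the $B$-stable prime divisors by $M$ \cite{Brion-Pic}. So there are ${\rm rank}\,M+{\rm rank}\Cl(X)$ such divisors.

(2) Evaluation on the $f_m$ identifies the $G$-invariant $\Q$-valued valuations with a cone
$$
\cV=\{u\in N_\Q\mid u(\gamma)\le 0 \text{ for every spherical root } \gamma\}.
$$
The spherical roots are elements of $M$. They belong to a finite list depending only on the root system of $G$. The primitive vectors of $\cV\cap N$ are the valuations $\ord_E$, where $E$ is a $G$-stable prime divisor on a normal equivariant birational model of $X$.

(3) Every colour $D$ is of one of the following types, for some simple root $\alpha$ \cite{Luna}:
\begin{itemize}
\item type $a$: $\alpha\in M$, $v_D(\alpha)=1$, and $v_D(\gamma)\le 1$ for all spherical roots $\gamma$;
\item type $2a$: $2\alpha\in M$ and $v_D=\frac12\alpha^\vee|_M$;
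\item type $b$: $v_D=\alpha^\vee|_M$.
\end{itemize}

(4) There is a $B$-semi-invariant section $s_0$ of $-K_X$, of some weight $\kappa$, with the following properties. On every normal equivariant birational model it has order one along each $G$-stable prime divisor. Its order along a colour $D$ is a positive integer $a_D\ll1$. For $D$ of type $b$ we have $a_D=\alpha^\vee(\kappa)$. See \cite{Brion-curves} and the summary in \cite{GH}.

(5) The space of sections of a $G$-linearised line bundle on $X$ is a multiplicity-free $G$-module.

\section{\bf Multiplicities along orbits}

In this section and the next, $(X,\Delta)$ satisfies the hypotheses of Theorem \ref{t-pairs}. We assume that $M$ has rank $n\ge 1$. Our aim here is to turn the bound on multiplicities into a statement about a polytope.

\subsection{The polytope}\label{ss-polytope}
For a $G$-stable prime divisor $D$ on $X$ put $a_D=a(D,X,\Delta)$, which lies in $[\epsilon,1]$. For colours, $a_D$ was defined in \ref{ss-spherical}(4). Let
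$$
Q=\{m\in M_\R\mid v_D(m)\ge -a_D \text{ for all $B$-stable prime divisors } D\}.
$$
This is a rational polytope containing the origin in its interior. By \ref{ss-spherical}(1) it has at most
$$
\ell:=2^{d+r}
$$
faces. For $0\neq u\in N_\R$ we put
$$
A(u)=-\min_Qu,
$$
and we let $F(u)$ be the face of $Q$ where the minimum is attained.

Let $j$ be sufficiently divisible. Then $L_j=\cO_X(-j(K_X+\Delta))$ is very ample and $jQ$ is a lattice polytope. The $B$-semi-invariant sections of $L_j$ are the $s_0^jf_m$ with $m\in jQ\cap M$. Hence
\begin{equation}\label{eq-sections}
H^0(X,L_j)=\bigoplus_{m\in jQ\cap M}V(j\kappa+m),
\end{equation}
where $V(\chi)$ is the simple module of highest weight $\chi$.

\begin{lem}\label{l-discrepancy}
Let $0\ne u\in\cV\cap N$.
\begin{enumerate}
\item If $u=\ord_E$, then $a(E,X,\Delta)=A(u)$.
\item Every non-zero section in the summand $V(j\kappa+m)$ of \eqref{eq-sections} has order $u(m)+jA(u)$ along $u$.
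\item The centre of $u$ on $X$ depends only on $F(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $u=\ord_E$. By \ref{ss-spherical}(4), the section $s_0^j$ of $L_j$ has order $ja(E,X,\Delta)$ along $E$. The filtration by order along $E$ is $G$-stable. So the order is constant on the non-zero elements of $V(j\kappa+m)$, and it equals $u(m)+ja(E,X,\Delta)$. Since $L_j$ is globally generated, the minimum of these numbers is zero. This proves (1) and (2).

By \ref{ss-spherical}(5), the sections vanishing on the centre form the sum of the summands with $m\notin jF(u)$. This gives (3).
\end{proof}

Lattice vectors outside $\cV$ already have to be dealt with in \cite{AB}. For us the following observation is enough.

\begin{lem}\label{l-valuation}
If $u\in N\setminus\cV$, then $A(u)\gg 1$.
\end{lem}
\begin{proof}
There is a spherical root $\gamma$ with $u(\gamma)\ge 1$. We have $v_D(\gamma)\le 0$ when $D$ is $G$-stable. By \ref{ss-spherical}(2) and (3), there is a constant $C$ such that $v_D(\gamma)\le C\le Ca_D$ for all colours $D$. Thus $-\gamma/C\in Q$, and $A(u)\ge 1/C$.
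\end{proof}

\subsection{Tangent cones}
Let $F$ be a proper face of $Q$, of codimension $c$. Let $N_F\subset N$ be the lattice of vectors which are constant on $F$; it has rank $c$. Let $M_F$ be its dual and let $\pi_F\colon M_\R\to (M_F)_\R$ be the projection. Then $\pi_F(M)=M_F$, and $\pi_F(F)$ is a point $q_F$. Let $C_F$ be the cone generated by $\pi_F(Q)-q_F$.

For each positive root $\alpha$, the affine function $m\mapsto\alpha^\vee(\kappa+m)$ is non-negative on $Q$. Let $R_F$ be the set of those $\alpha$ for which it vanishes identically on $F$ but not on $Q$. If $\alpha\in R_F$, then $\alpha^\vee|_M$ is a non-zero element of $N_F$ which is non-negative on $C_F$. We define a measure on $C_F$ and a subset of $C_F$ by
$$
d\nu_F=\prod_{\alpha\in R_F}\alpha^\vee(\xi)\,d\xi,
$$
$$
W_F=\{\xi\in C_F\mid u(\xi)\le 1 \text{ for some } u\in\cV\cap N \text{ with } F(u)=F\}.
$$

In the toric case, the next result follows from the familiar expression of the multiplicity as the volume under a Newton polyhedron \cite[Chapter 5]{GKZ}. In general we count sections, as in Brion's degree formula \cite{Brion-Pic}.

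\begin{prop}\label{p-mult}
We have $c+|R_F|\le d$ and $\nu_F(W_F)\ll\mu$.
\end{prop}
\begin{proof}
Weyl's formula reads
$$
\dim V(\chi)=\prod_{\alpha>0}\Big(1+\frac{\alpha^\vee(\chi)}{h_\alpha}\Big),
$$
where $1\le h_\alpha\ll 1$ is the height of $\alpha^\vee$. Let $R'$ be the set of positive roots such that $\alpha^\vee(\kappa+m)$ does not vanish identically on $F$. The growth of \eqref{eq-sections} shows that $d=n+|R_F|+|R'|$. This gives the first assertion.

Let $U$ be a non-empty finite set of vectors $u\in\cV\cap N$ with $F(u)=F$. Put
$$
W=\{\xi\in C_F\mid u(\xi)<1\text{ for some }u\in U\}.
$$
This set is bounded, since each $u\in U$ is positive on $C_F\setminus\{0\}$. It suffices to show that $\nu_F(W)\ll\mu$.

By Lemma \ref{l-discrepancy}, the elements of $U$ have a common centre $Z$, and for $j$ large and divisible,
$$
h^0(Z,L_j)=\sum_{m\in jF\cap M}\dim V(j\kappa+m).
$$
In particular $\dim Z=\dim F+|R'|$, so $Z$ has codimension $c+|R_F|$.

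For a natural number $t$, let $\mathfrak a_t\subset\cO_X$ be the ideal of functions having order at least $t$ along every $u\in U$. It is supported on $Z$, and it contains $I_Z^t$. By Lemma \ref{l-discrepancy}(2) and Serre vanishing, for $j$ large and divisible,
$$
h^0(L_j\otimes\cO_X/\mathfrak a_t)=\sum_{\xi\in tW\cap M_F}\ \ \sum_{\substack{m\in jQ\cap M\\ \pi_F(m)=jq_F+\xi}}\dim V(j\kappa+m).
$$
Fix $t$ and $\xi$, and let $j$ tend to infinity. The fibre of $jQ$ over $jq_F+\xi$, divided by $j$, converges to $F$. On this fibre, the factor of Weyl's formula given by $\alpha\in R_F$ is the constant $1+\alpha^\vee(\xi)/h_\alpha$. Comparing Riemann sums, we see that the inner sum is
$$
(1+o(1))\,h^0(Z,L_j)\prod_{\alpha\in R_F}\Big(1+\frac{\alpha^\vee(\xi)}{h_\alpha}\Big).
$$
Therefore, at the generic point of $Z$,
$$
\length(\cO_X/I_Z^t)\ge\length(\cO_X/\mathfrak a_t)=\sum_{\xi\in tW\cap M_F}\ \prod_{\alpha\in R_F}\Big(1+\frac{\alpha^\vee(\xi)}{h_\alpha}\Big).
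$$
Divide by $t^{c+|R_F|}$ and let $t$ tend to infinity. The multiplicity of $X$ along $Z$ is at most $\mu$, so we obtain $\nu_F(W)\ll\mu$.
\end{proof}

\begin{lem}\label{l-measure}
Let $K\subset C_F$ be a convex body, and let $K'\subset K$ be a measurable set with $\vol K'\ge\frac12\vol K$. Then
$$
\nu_F(K')\gg\lambda_1(K)^{|R_F|}\prod_{i=1}^c\lambda_i(K).
$$
\end{lem}
\begin{proof}
Let $\alpha\in R_F$. Then $\alpha^\vee$ is non-negative on $K$ and has width at least $\lambda_1(K)$. By Lemma \ref{l-convex}(2), the part of $K$ where $\alpha^\vee\le\lambda_1(K)/4d^2$ has volume at most $\vol K/4d$. Removing these parts from $K'$ leaves volume at least $\frac14\vol K$. Now use Lemma \ref{l-convex}(1).
\end{proof}

\begin{lem}\label{l-small}
There is a constant $c_0$ such that every non-zero $u\in N$ with $A(u)<c_0\epsilon/\mu$ lies in $\cV$, and $F(u)$ has codimension at least two.
\end{lem}
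\begin{proof}
By Lemma \ref{l-valuation} we can assume $u\in\cV$. Suppose that $F=F(u)$ is a facet, defined by a divisor $D$. Let $u_0$ be the primitive vector in the direction of $u$, and write $v_D=ku_0$. Then $A(u)\ge a_D/k\ge\epsilon/k$. So it is enough to prove $k\ll\mu$.

If $D$ is $G$-stable, then $k=1$. If $D$ is a colour of type $a$ or $2a$, then $k\le 2$ by \ref{ss-spherical}(3). Let $D$ be of type $b$, with simple root $\alpha$. Then $\alpha^\vee(\kappa+m)=a_D+v_D(m)$, so $\alpha\in R_F$. The other roots in $R_F$ give positive integral multiples of $u_0$. Hence
$$
\nu_F(W_F)\ge k\int_0^1\xi^{|R_F|}\,d\xi\gg k,
$$
and Proposition \ref{p-mult} applies.
\end{proof}

\section{\bf Facets close to the origin}

This section contains the main argument. We write $w=w_Q$ and $\lambda_i=\lambda_i(Q)$, and we put $\lambda_{n+1}=\infty$.

\subsection{Projections}\label{ss-projection}
Let $1\le k\le n$ be such that $\lambda_k<\lambda_{k+1}$. Let $N'\subset N$ be the saturation of the lattice generated by the vectors of width at most $\lambda_k$. It has rank $k$, and every vector in $N\setminus N'$ has width at least $\lambda_{k+1}$.

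Let $M'$ be the dual of $N'$, and let $Q'\subset M'_\R$ be the image of $Q$. Then $Q'$ has at most $\ell$ faces, and $\lambda_i(Q')=\lambda_i$ for $i\le k$. By John's theorem we can choose a Euclidean norm on $M'_\R$ such that
\begin{itemize}
\item $Q'$ contains a ball of radius $1$, whose centre we call $z$, and
\item $Q'$ has diameter at most $2d$.
\end{itemize}
The dual norm satisfies $2|u|\le w(u)\le 2d|u|$ for $u\in N'_\R$. Let $\delta$ be the distance from the origin to the boundary of $Q'$. Then
\begin{equation}\label{eq-depth}
A(u)\ge\delta|u|\gg\delta w(u)\qquad\text{for } u\in N'_\R .
\end{equation}

\begin{lem}\label{l-next}
We have $\lambda_1\ll 1$. In the situation of \ref{ss-projection}, if $k<n$, then
$$
\lambda_{k+1}\ll\lambda_k+1/\delta.
$$
\end{lem}
\begin{proof}
Let $C$ be a constant bounding all the $a_D$. Since $Q$ is bounded, each non-zero $m\in M$ satisfies $v_D(m)\le -1$ for some $D$. So the origin is the only lattice point in the interior of $Q/C$. Lemma \ref{l-convex}(3) gives $\lambda_1\ll 1$.

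Now apply the same lemma to the intersection of $Q/C$ with the subspace $(N')^\perp\subset M_\R$. We get $u\in N\setminus N'$ and a constant $C'$ such that $u$ takes values in $[-C',C']$ on $Q\cap (N')^\perp$. By the Hahn--Banach theorem, applied to the gauge of $Q$, there are $x,x'\in N'_\R$ such that
$$
u+x\ge -C'\quad\text{and}\quad -u+x'\ge -C'\quad\text{on } Q.
$$
Then $x+x'\ge-2C'$ on $Q$, so $w(x+x')\ll1/\delta$ by \eqref{eq-depth}. Since $u+x\le C'+(x+x')$ on $Q$, we obtain $w(u+x)\ll 1/\delta$. Finally, there is $x''\in N'$ with $w(x-x'')\ll\lambda_k$. Hence
$$
\lambda_{k+1}\le w(u+x'')\ll\lambda_k+1/\delta. \qedhere
$$
\end{proof}

\begin{prop}\label{p-main}
There are constants $p\ge1$ and $T_0\geq 2$ with the following property. In the situation of \ref{ss-projection}, let $T$ be a number such that
\begin{itemize}
\item $T\ge T_0\exp(\mu)/\epsilon$,
\item $\lambda_k\le T\lambda_1$, and
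\item $\lambda_{k+1}\ge T^p\lambda_k$.
\end{itemize}
Then $\lambda_1\delta\ge T^{-p}$.
\end{prop}
\begin{proof}
\emph{Step 1.}
We begin by fixing the exponents. Let $g$ be a large integer constant, to be determined in Step 6. Given a number $\sigma\geq 1$, define
$$
\tau_0(\sigma)=d(\sigma+1),\qquad \tau_{j+1}(\sigma)=d(2\tau_j(\sigma)+g+4).
$$
Put $\sigma_0=1$ and $\sigma_{i+1}=\tau_{\ell+1}(\sigma_i)+3$, and let $p=d\sigma_{\ell+1}+2$.

None of the implied constants below depends on $g$ or $T_0$. We take $T_0$ so large that each of these constants is absorbed by one factor $T$.

Assume for a contradiction that $\lambda_1\delta<T^{-p}$.\\

\emph{Step 2.}
Here we find a facet of $Q'$ which is large in comparison with its distance from the origin.

For a facet $\Phi$ of $Q'$, let $h_\Phi$ be the distance from the origin to the hyperplane spanned by $\Phi$. Thus $\delta=\min h_\Phi$. There are at most $\ell$ facets, so we can pick $0\le i\le\ell$ such that none of the numbers $\lambda_1h_\Phi$ lies in $(T^{-\sigma_{i+1}},T^{-\sigma_i}]$. Call $\Phi$ \emph{near} if $\lambda_1h_\Phi\le T^{-\sigma_{i+1}}$. Put
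$$
\theta=T^{-\sigma_i}/\lambda_1,\qquad \varrho=\min\{1,\theta/10d\}.
$$
Every facet with $h_\Phi\le\theta$ is near. Our assumption gives $\delta\le\theta/2$. Since $\lambda_1\ll 1$, we have $\varrho\gg T^{-\sigma_i}$.

Let $b$ be a boundary point of $Q'$ with $|b|=\delta$, and let $H$ be a supporting hyperplane at $b$. The body $b+\varrho(Q'-b)\subset Q'$ has diameter at most $2d\varrho$, and it contains a ball of radius $\varrho$. Move each point of this ball orthogonally towards $H$ until it leaves $Q'$. The exit point has norm at most $\delta+4d\varrho<\theta$, so it lies on a near facet.

Hence the orthogonal projections of the near facets to $H$ cover a $(k-1)$-dimensional ball of radius $\varrho$. So some near facet $\Phi$ has area $\gg\varrho^{k-1}$. As its diameter is at most $2d$, it contains a $(k-1)$-dimensional ball of radius $\gg\varrho^{k-1}$. In particular it contains one of radius
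$$
\eta:=T^{-\tau_0(\sigma_i)}.
$$
(If $k=1$, then $\Phi$ is a point and this condition is empty.)\\

\emph{Step 3.}
Next we construct a family of pyramids over $\Phi$.

Let $y\in N'_\R$ be the inner unit normal of $\Phi$. The \emph{height} of $m\in Q'$ is $y(m)+h_\Phi\ge 0$. The point $z$ has height at least $1$. There are at most $\ell$ vertices, so we can pick $0\le j\le\ell$ such that, with
$$
\tau=\tau_j(\sigma_i),\qquad \tau'=\tau_{j+1}(\sigma_i)=d(2\tau+g+4),
$$
no vertex of $Q'$ has height in $(T^{-\tau'},T^{-\tau}]$. We record that
\begin{equation}\label{eq-exponents}
\eta\ge T^{-\tau},\qquad \lambda_1h_\Phi\le T^{-\tau'-3},\qquad p\ge d\tau'+2.
\end{equation}

Let $K_0$ be the set of points of $Q'$ of height at most $T^{-\tau'}$. Fix $f\in\Phi$. For $s\in[0,1]$, let $K_s\subset Q'$ be the convex hull of $K_0$ and $f+s(z-f)$. The function $\lambda_1(K_s)$ is continuous in $s$.

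The heights on $K_s$ are $\ll s+T^{-\tau'}$. So $\vol K_s\ll(s+T^{-\tau'})\vol Q'$, and Lemma \ref{l-convex}(1) gives
\begin{equation}\label{eq-minkowski}
\lambda_1(K_s)^k\ll(s+T^{-\tau'})(T\lambda_1)^k.
\end{equation}
In particular $\lambda_1(K_0)\ll\lambda_1T^{-2\tau-g-3}$.

Write any $u\in N'_\R$ as $u=\beta y+x$, with $x$ orthogonal to $y$. Looking at $\Phi$, and at the segment from $f$ towards $z$, we get
\begin{equation}\label{eq-width}
w_{K_s}(u)\ge2\eta|x|,\qquad w_{K_s}(u)\ge s(|\beta|-2d|x|).
\end{equation}
So $w_{K_1}(u)\gg\eta|u|$, and hence $\lambda_1(K_1)\gg\lambda_1T^{-\tau}$. It follows that $\lambda_1(K_s)$ takes every value in the interval
$$
I=[\lambda_1T^{-2\tau-g-2},\ \lambda_1T^{-2\tau-2}].
$$\

\emph{Step 4.}
We now study a shortest vector for each pyramid.

Let $t\in I$. Choose $s$ with $\lambda_1(K_s)=t$, and choose $u=\beta y+x\in N'$ with $w_{K_s}(u)=t$ and $\beta\ge 0$. By \eqref{eq-width} and \eqref{eq-exponents},
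$$
|x|\le\lambda_1T^{-\tau-2}.
$$
On the other hand $|u|\gg\lambda_1$. Therefore
$$
\beta\gg\lambda_1\qquad\text{and}\qquad |x|\le T^{-\tau-1}\beta .
$$
The second inequality of \eqref{eq-width} now gives $t\ge s\beta/2$, so $s\ll T^{-2\tau-2}$. In the other direction, \eqref{eq-minkowski} gives
$$
s+T^{-\tau'}\gg T^{-k(2\tau+g+3)}\ge T^{d-\tau'},
$$
so $s\ge T^{-\tau'}$. As $w(u)\ll\beta\le 2t/s$, we conclude that
\begin{equation}\label{eq-size}
ds\le\eta\qquad\text{and}\qquad \beta\le w(u)\le\lambda_1T^{\tau'}.
\end{equation}

A vertex $m$ of $Q'$ outside $K_0$ has height greater than $T^{-\tau}$. For such a vertex,
$$
u(m)-u(f)\ge\beta T^{-\tau}-2d|x|>0.
$$
Thus the minimum of $u$ on $Q'$ is attained at a point of $K_0$. Consequently
\begin{equation}\label{eq-cap}
u\le\min_{Q'}u+t\qquad\text{on } K_s.
\end{equation}
Using \eqref{eq-exponents}, \eqref{eq-size} and $\lambda_1\ll1$, we deduce
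$$
A(u)\le -u(f)+t\le\beta h_\Phi+2d|x|+t\ll T^{-3}.
$$
Since $\epsilon/\mu\ge T^{-2}$, Lemma \ref{l-small} applies. So $u\in\cV$, and the face $F=F(u)$ of $Q$ has codimension $c\ge2$.\\

\emph{Step 5.}
We show that $N_F\subset N'$, and attach to $t$ a convex body in $W_F$.

The convex body
$$
K=\frac1{w(u)}\big(\pi_F(Q)-q_F\big)
$$
lies in $W_F$, and $\lambda_1(K)\ge T^{-\tau'}$ by \eqref{eq-size}. If $N_F\not\subset N'$, then
$$
\lambda_c(K)\ge\lambda_{k+1}/w(u)\ge T^{p-\tau'}.
$$
Proposition \ref{p-mult} and Lemma \ref{l-measure} would then give $\mu\gg T^{p-d\tau'}\ge T^2$. This is impossible because $T\ge T_0\mu$.

So $N_F\subset N'$, and $\pi_F$ factors through $M'_\R$. Define
$$
P_t=\frac1t\big(\pi_F(K_s)-q_F\big)\subset C_F.
$$
This convex body has three properties:
\begin{itemize}
\item $P_t\subset W_F$, by \eqref{eq-cap};
\item $0\in P_t$, since $u$ attains its minimum on $Q'$ at a point of $K_0$;
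\item $\lambda_1(P_t)\ge1$, since $N_F\subset N'$ and $\lambda_1(K_s)=t$.
\end{itemize}\

\emph{Step 6.}
Finally we separate the bodies $P_t$ and count them.

Let $F$ be a face which arises from some $t\in I$. Since $N_F\subset N'$ has rank at least two, we can fix a non-zero $x_F\in(N_F)_\R$ orthogonal to $y$. Put $\omega_F=w_{K_0}(x_F)$. This number does not depend on $t$, and $\omega_F\ge2\eta|x_F|$.

Let $t\in I$ give rise to $F$, and let $s$ be as in Step 4. By \eqref{eq-size},
$$
\omega_F\le w_{K_s}(x_F)\le\omega_F+2ds|x_F|\le2\omega_F.
$$
So the width of $x_F$ on $P_t$ lies between $\omega_F/t$ and $2\omega_F/t$. Since $0\in P_t$, we have $|x_F(\xi)|\le 2\omega_F/t$ for all $\xi\in P_t$. By Lemma \ref{l-convex}(2), the set
$$
P_t'=\Big\{\xi\in P_t\ \Big|\ \frac{\omega_F}{4dt}<|x_F(\xi)|\le\frac{2\omega_F}{t}\Big\}
$$
has at least half the volume of $P_t$. Lemma \ref{l-measure} gives $\nu_F(P_t')\gg1$.

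Let $t$ run through a geometric progression of ratio $8d$ in $I$. If two of its terms give the same face, then the corresponding sets $P_t'$ are disjoint. The progression can be chosen to have at least $g\log T/\log(8d)$ terms. Hence, by Proposition \ref{p-mult},
$$
g\mu\le g\log T\ll\sum_F\nu_F(W_F)\ll\ell\mu .
$$
The implied constants do not depend on $g$. So this is a contradiction if $g$ was chosen large enough.
\end{proof}

\begin{prop}\label{p-depth}
Take $k=n$ in \ref{ss-projection}, so that $Q'=Q$. There is a constant $C$ such that
$$
\lambda_1\delta\ge\epsilon^C\exp(-C\mu).
$$
\end{prop}
\begin{proof}
We may enlarge $T_0$. Put $T_1=T_0\exp(\mu)/\epsilon$ and $T_{k+1}=T_k^{p+2}$. We prove by induction that $\lambda_k\le T_k\lambda_1$ for $1\le k\le n$. This is clear for $k=1$. Suppose it holds for some $k<n$.

If $\lambda_{k+1}<T_k^p\lambda_k$, there is nothing to do. Otherwise we apply Proposition \ref{p-main} to the projection of rank $k$, with $T=T_k$. For that projection we get $1/\delta\le T_k^p\lambda_1$. Lemma \ref{l-next} then gives $\lambda_{k+1}\ll T_k^p\lambda_1$. So $\lambda_{k+1}\le T_{k+1}\lambda_1$ in both cases.

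Now apply Proposition \ref{p-main} with $k=n$ and $T=T_n$. It gives $\lambda_1\delta\ge T_n^{-p}$. Since $\exp(\mu)/\epsilon\ge2$, the number $T_n^p$ is at most a constant power of $\exp(\mu)/\epsilon$.
\end{proof}

\section{\bf Proof of main results}

If $M=0$, then $X$ has no non-trivial invariant valuation. So it is homogeneous, hence smooth, and $\Delta=0$. All the estimates are then trivial. In proving them we therefore assume $M\ne0$, and we use the notation of Proposition \ref{p-depth}.

\begin{proof}(of Theorem \ref{t-pairs})
Take a $G$-equivariant log resolution of $(X,\Delta)$. Let $E$ be an exceptional prime divisor on it, or a component of the birational transform of $\Delta$. Then $E$ is $G$-stable, so it corresponds to a vector $u\in\cV\cap N$. By Lemma \ref{l-discrepancy} and \eqref{eq-depth},
$$
a(E,X,\Delta)=A(u)\gg\lambda_1\delta .
$$
By Proposition \ref{p-depth}, after enlarging $C$, all these log discrepancies are at least $\epsilon'=\epsilon^C\exp(-C\mu)$. Thus $(X,\Delta)$ is $\epsilon'$-lc.

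By \cite[Theorem 1.1]{Birkar}, the projective varieties of dimension $d$ which carry an $\epsilon'$-lc pair with nef and big anti-log canonical divisor form a bounded family. This gives the last assertion.
\end{proof}

\begin{proof}(of Theorem \ref{t-index})
Take $\Delta=0$ and $\epsilon=1$. Then all the $a_D$ are integers. For a $B$-stable prime divisor $D$ with $v_D\ne0$ we have $A(v_D)\le a_D\ll1$. So $w(v_D)\ll1/\delta$ by \eqref{eq-depth}. By Lemma \ref{l-convex}(1) and Proposition \ref{p-depth}, any $n$ of the vectors $v_D$ satisfy
\begin{equation}\label{eq-det}
|\det(v_{D_1},\dots,v_{D_n})|\ll(\lambda_1\delta)^{-n}\le\exp(nC\mu).\tag{$*$}
\end{equation}
Each vertex of $Q$ is the solution of $n$ independent equations $v_D(m)=-a_D$, and there are at most $\ell$ vertices. So $jQ$ is a lattice polytope for some natural number $j\le\exp(C'\mu)$, where $C'$ is a constant.

We claim that $jK_X$ is Cartier. Let $Z\ne X$ be the closure of an orbit. It is the centre of some $u\in\cV\cap N$, as one sees from the normalised blowup of $Z$. Let $m$ be a vertex of $F(u)$. The section $s_0^jf_{jm}$ defines an effective $\Q$-Cartier divisor $\Gamma\sim-jK_X$. Lemma \ref{l-discrepancy}(2), applied to a power of this section, shows that $\Gamma$ has order zero along $u$. So the support of $\Gamma$ does not contain $Z$. Hence $jK_X$ is Cartier at the generic point of $Z$. As the Cartier locus is $G$-stable, it contains the whole orbit.
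\end{proof}

\begin{proof}(of Theorem \ref{t-finite})
By Theorem \ref{t-index}, the log discrepancies of $X$ are at least $\exp(-C\mu)$. Alexeev and Brion \cite{AB} proved that, for fixed $d$ and $\epsilon>0$, there are only finitely many $\epsilon$-log terminal spherical Fano varieties of dimension $d$. The theorem follows.
\end{proof}

\begin{proof}(of Corollary \ref{c-wps})
The variety is a toric Fano variety whose class group has rank one. Let $v_0,\dots,v_d$ be the primitive generators of the rays of its fan. The weight $a_i$ is the absolute value of the determinant of the $v_j$ with $j\ne i$. Now apply \eqref{eq-det}.
\end{proof}

\end{document}
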